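\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{A short proof of the discrepancy version of the Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq 3$ divide $n$. Balogh, Csaba, Pluh\'ar and Treglown proved that if the edges of an $n$-vertex graph of minimum degree at least $(1-1/(r+1)+\eta)n$ are labelled with $-1$ and $1$, then, for large $n$, the labels on some perfect $K_r$-tiling have a sum of absolute value at least $\gamma n$, where $\gamma=\gamma(r,\eta)>0$. We give a short elementary proof whose only external ingredient is the Hajnal--Szemer\'edi theorem itself. It uses no regularity, removal, blow-up or absorbing lemma, and it shows that one may take $\gamma=\eta/16$ for all $n\geq 8/\eta$.
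\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discrepancy of graphs}
Suppose that the edges of a graph are split into two classes. Must some spanning subgraph of a prescribed kind use many more edges from one class than from the other? The imbalance is measured as follows.

\begin{define}
Let $G$ be a graph with an edge labelling $f:E(G)\to\{-1,1\}$. The \emph{discrepancy} of a subgraph $F$ of $G$ is $f(F):=\sum_{e\in E(F)}f(e)$, and its \emph{absolute discrepancy} is $|f(F)|$.
\end{define}

Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} studied this question for spanning trees of complete graphs. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} considered host graphs of large minimum degree, and showed that $(3/4+o(1))n$ is the threshold for forcing a Hamilton cycle of linear absolute discrepancy. Their result has been extended to more colours~\cite{FHLT,GKM} and to powers of Hamilton cycles~\cite{Bradac}.

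\subsection{Perfect tilings in graphs}
A \emph{perfect $K_r$-tiling} of $G$ is a set of copies of $K_r$ in $G$ whose vertex sets partition $V(G)$. The minimum degree that guarantees one is given by the following classical theorem; see~\cite{KK} for a short proof.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{hs}
If $r$ divides $n$ and $G$ is an $n$-vertex graph with $\delta(G)\geq(1-1/r)n$, then $G$ has a perfect $K_r$-tiling.
\end{thm}

The subject of this paper is its discrepancy analogue.

\begin{thm}[Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT}]\label{bcpt}
For every integer $r\geq3$ and every $\eta>0$ there are $n_0\in\mathbb N$ and $\gamma>0$ with the following property. If $n\geq n_0$ is divisible by $r$ and $G$ is an $n$-vertex graph with
$$\delta(G)\geq\left(1-\frac{1}{r+1}+\eta\right)n,$$
then for every $f:E(G)\to\{-1,1\}$ some perfect $K_r$-tiling of $G$ has absolute discrepancy at least $\gamma n$.
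\end{thm}

The constant $1-1/(r+1)$ cannot be lowered, as is shown in~\cite{BCPT} by suitable labellings of balanced complete $(r+1)$-partite graphs.

The original proof of Theorem~\ref{bcpt} combines the regularity, blow-up and absorbing lemmas with a case analysis of the labelled cliques in the reduced graph. Brada\v{c}, Christoph and Gishboliner~\cite{BCG}, also using the regularity method, determined the corresponding threshold for perfect $H$-tilings for every graph $H$. More recently, Chan, Cheng, Gishboliner and Li~\cite{CCGL} gave a new proof of Theorem~\ref{bcpt} that applies to any number of colours. They use a multicolour removal lemma, supersaturation and the absorbing lemma to pass to a subgraph free of certain small configurations, and then analyse the structure of this subgraph.

\subsection{Our main result}
We show that none of this machinery is needed. The direct argument also gives explicit bounds.

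\begin{thm}\label{main}
Let $r\geq3$ and $m\geq1$ be integers, and let $n$ be divisible by $r$. If $G$ is an $n$-vertex graph with
$$\delta(G)\geq\left(1-\frac{1}{r+1}\right)n+8m,$$
then for every $f:E(G)\to\{-1,1\}$ some perfect $K_r$-tiling of $G$ has absolute discrepancy at least $m$.
\end{thm}

Theorem~\ref{bcpt} follows with $n_0:=\lceil 8/\eta\rceil$ and $\gamma:=\eta/16$. Indeed, if $n\geq 8/\eta$ then $m:=\lfloor\eta n/8\rfloor$ is a positive integer with $m\geq\eta n/16$. The only result that we quote in the proof of Theorem~\ref{main} is Theorem~\ref{hs}, which does not involve labels and which is also used in~\cite{BCPT}.

\smallskip

Section~\ref{notation} contains our notation. In Section~\ref{overview} we outline the argument and say which of its ideas come from earlier work. The proof is in Section~\ref{proof}. In Section~\ref{open} we extend it to any number of colours and pose two questions.

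\section{Notation and definitions}\label{notation}
For a graph $G$, we denote its number of vertices by $|G|$ and the neighbourhood of a vertex $v$ by $N_G(v)$. For $X\subseteq V(G)$, the subgraphs induced by $X$ and by $V(G)\setminus X$ are $G[X]$ and $G\setminus X$. A \emph{common neighbour} of $X$ is a vertex adjacent to every vertex of $X$; in particular, it lies outside $X$. We identify a tiling with the union of its cliques.

A \emph{labelled graph} is a graph $G$, with at least one vertex, together with a function $f:E(G)\to\{-1,1\}$. A subgraph is \emph{monochromatic} if $f$ is constant on its edges.

\begin{define}
A $4$-cycle $x_1x_2x_3x_4$ in a labelled graph is \emph{balanced} if
$$f(x_1x_2)+f(x_3x_4)=f(x_2x_3)+f(x_4x_1),$$
and \emph{unbalanced} otherwise.
\end{define}

\begin{define}
Fix $r\geq 3$. A \emph{switcher} in a labelled graph $G$ is a set $S$ of $2r$ vertices such that $G[S]$ has two perfect $K_r$-tilings with different discrepancies.
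\end{define}

These two tilings have the same number of edges, so their discrepancies have the same parity and hence differ by at least $2$.

\section{Overview of the proof of Theorem~\ref{main}}\label{overview}
If $G$ has $m$ disjoint switchers, then we tile the rest of $G$ using Theorem~\ref{hs} and tile the switchers in the most favourable way. Otherwise, deleting fewer than $m$ switchers leaves a graph $H$ with no switcher. Every $4$-cycle of $H$ is then balanced (Lemma~\ref{switch}), and this forces some vertex of $H$ to have a monochromatic neighbourhood (Lemma~\ref{mono}). That neighbourhood contains more than three quarters of the vertices of $G$, so \emph{every} perfect $K_r$-tiling of $G$ has large absolute discrepancy.

Several of these ideas are known. Comparing two tilings of a small gadget is the basis of~\cite{BCPT}, where the equation defining a balanced $4$-cycle also appears. We take the term `switcher' from H\`an et al.~\cite{Han}, who use such gadgets for perfect matchings in hypergraphs; deleting a maximal family of disjoint gadgets is a standard step, used for example in~\cite{CRX}. A monochromatic set of more than $3n/4$ vertices is the outcome of one of the cases in~\cite{BCG}. The function $\phi_v$ in Lemma~\ref{mono} is essentially the quantity that Freschi, Hyde, Lada and Treglown~\cite{FHLT} use to track the insertion of a vertex into a cycle.

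The closest work is~\cite{CCGL}, where the gadget is an unbalanced cycle of length $4$ or $6$ in the common neighbourhood of a copy of $K_{r-2}$. There the copy of $K_{r-2}$ is blown up into \emph{identically coloured} copies, so that their contributions cancel; this is what calls for supersaturation and the removal lemma. Our main observation is that two \emph{arbitrary} copies of $K_{r-2}$ will do, because their contributions cancel when one compares four tilings instead of two. Thus a single unbalanced $4$-cycle already yields a switcher. Our second simplification is to look only for one monochromatic neighbourhood, which takes a few lines and needs neither $6$-cycles nor a classification of labelled cliques.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Finding a switcher}

\begin{lem}\label{switch}
Let $r\geq3$, and let $H$ be a labelled graph in which every set of at most $r+1$ vertices has at least $r-1$ common neighbours. If $H$ has an unbalanced $4$-cycle, then $H$ has a switcher.
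\end{lem}

\begin{proof}
Let $x_1x_2x_3x_4$ be an unbalanced $4$-cycle, with vertex set $X$. Choose two disjoint cliques $A$ and $B$, each consisting of $r-2$ common neighbours of $X$. This can be done one vertex at a time, first for $A$ and then for $B$: each new vertex must be a common neighbour of at most $4+(r-3)=r+1$ vertices, and must avoid at most $r-2$ others.

For $1\leq i\leq4$, with indices modulo $4$, let $\mathcal T_i$ be the perfect $K_r$-tiling of $H[X\cup A\cup B]$ whose two cliques are
$$A\cup\{x_i,x_{i+1}\}\qquad\text{and}\qquad B\cup\{x_{i+2},x_{i+3}\}.$$
Together, $\mathcal T_1$ and $\mathcal T_3$ use each edge inside $A$ or inside $B$ twice, and each edge between $X$ and $A\cup B$ once. The same is true of $\mathcal T_2$ and $\mathcal T_4$. All other edges of these tilings lie on the cycle, and so
$$f(\mathcal T_1)+f(\mathcal T_3)-f(\mathcal T_2)-f(\mathcal T_4)
=2\big(f(x_1x_2)+f(x_3x_4)-f(x_2x_3)-f(x_4x_1)\big)\neq0.$$
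Hence the four tilings do not all have the same discrepancy, and $X\cup A\cup B$ is a switcher.
\end{proof}

\subsection{Finding a monochromatic neighbourhood}

\begin{lem}\label{mono}
Let $H$ be a labelled graph in which every set of at most three vertices has a common neighbour. If every $4$-cycle of $H$ is balanced, then $H[N_H(v)]$ is monochromatic for some vertex $v$.
\end{lem}

\begin{proof}
For a vertex $v$ and an edge $xy$ of $H[N_H(v)]$, set
$$\phi_v(xy):=f(xy)-f(vx)-f(vy).$$
If $xy$ and $yz$ are distinct edges of $H[N_H(v)]$, then the cycle $vxyz$ is balanced, which says precisely that $\phi_v(xy)=\phi_v(yz)$. Moreover, $H[N_H(v)]$ is connected, since any two of its vertices have a common neighbour that is also adjacent to $v$. Thus $\phi_v$ is constant for each $v$.

If every triangle of $H$ is monochromatic, then $\phi_v(xy)=-f(xy)$, so any vertex $v$ will do. Otherwise there is a triangle $vab$ with $f(va)=f(vb)=-f(ab)$. Every edge $xy$ of $H[N_H(v)]$ then satisfies $\phi_v(xy)=\phi_v(ab)=3f(ab)$. As all labels are $\pm1$, this forces $f(xy)=f(ab)$.
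\end{proof}

\subsection{Completing the proof}
Let $G$ and $f$ be as in Theorem~\ref{main}, and set $D:=n/(r+1)-8m$. Every vertex of $G$ has at most $D$ non-neighbours, counting itself; in particular, $D>0$.

Choose pairwise disjoint switchers $S_1,\dots,S_k$ in $G$, with $k$ as large as possible subject to $0\leq k\leq m$. Let $H:=G\setminus(S_1\cup\dots\cup S_k)$. Then $r$ divides $|H|$, and
\begin{equation}\label{size}
|H|\geq n-2rm=(r+1)D+(6r+8)m\geq(r+1)D+r.
\end{equation}
Therefore $\delta(H)\geq|H|-D\geq(1-1/r)|H|$, and $H$ has a perfect $K_r$-tiling by Theorem~\ref{hs}. Extend it to a perfect $K_r$-tiling $\mathcal T^+$ of $G$ by adding a perfect $K_r$-tiling of largest discrepancy in each $G[S_i]$. Define $\mathcal T^-$ in the same way, using tilings of smallest discrepancy. Then
$$f(\mathcal T^+)-f(\mathcal T^-)\geq2k.$$
If $k=m$, then one of $\mathcal T^+$ and $\mathcal T^-$ has absolute discrepancy at least $m$, as required.

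Suppose instead that $k<m$, so that $H$ has no switcher. By~\eqref{size}, every set of at most $r+1$ vertices of $H$ has at least $|H|-(r+1)D\geq r$ common neighbours in $H$. So Lemma~\ref{switch} shows that every $4$-cycle of $H$ is balanced, and Lemma~\ref{mono} gives a vertex $v$ for which $H[N_H(v)]$ is monochromatic. By symmetry, we may assume that all of its edges have label $1$.

Every edge of $G$ with label $-1$ now meets the set $U:=V(G)\setminus N_H(v)$. We have $|U|\leq D+2rm$, and since $r\geq3$,
\begin{equation}\label{U}
4|U|\leq(r+1)D+8rm=n-8m.
\end{equation}
The tiling $\mathcal T^+$ is an $(r-1)$-regular spanning subgraph of $G$. It therefore has $(r-1)n/2$ edges, at most $(r-1)|U|$ of which have label $-1$. By~\eqref{U},
$$f(\mathcal T^+)\geq\frac{(r-1)n}{2}-2(r-1)|U|=\frac{r-1}{2}\,\big(n-4|U|\big)\geq4(r-1)m\geq m.$$
This proves Theorem~\ref{main}, and hence Theorem~\ref{bcpt}.\qed

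\section{More colours and open problems}\label{open}
Chan, Cheng, Gishboliner and Li~\cite{CCGL} proved that the minimum degree condition of Theorem~\ref{bcpt} suffices for any number of colours. Our argument recovers this too, again with explicit bounds.

\begin{thm}\label{multi}
Let $r$, $m$, $n$ and $G$ be as in Theorem~\ref{main}, and let $q\geq2$. For every $q$-colouring of $E(G)$ there is a perfect $K_r$-tiling of $G$ in which some colour appears on at least $N/q+m/q^2$ edges, where $N:=(r-1)n/2$ is the number of edges of the tiling.
\end{thm}

\begin{proof}
Let $f(e)$ be the $c$th standard basis vector of $\mathbb R^q$ when $e$ has colour $c$, and define discrepancies (which are now vectors), balanced $4$-cycles and switchers as before. The proof of Lemma~\ref{switch} is unchanged. In the proof of Lemma~\ref{mono} only the last case needs adjusting. A triangle that is not monochromatic can be written as $vab$, where the colour $c$ of $ab$ appears on neither $va$ nor $vb$. The $c$th coordinate of the constant $\phi_v$ is then $1$, so every edge of $H[N_H(v)]$ has colour $c$.

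Choose $S_1,\dots,S_k$ and $H$ as before; again $H$ has a perfect $K_r$-tiling, which extends to one of $G$. If $k<m$, then by~\eqref{U} one colour appears on at least $N-(r-1)|U|\geq N/2+m$ edges of this tiling of $G$.

Suppose that $k=m$. Each switcher has two tilings whose colour counts differ in at least two colours, so some colour $c$ is affected by at least $2m/q$ of the switchers. Hence $G$ has two perfect $K_r$-tilings whose numbers of edges of colour $c$ differ by at least $2m/q$. In one of them this number is at least $N/q+m/q$ or at most $N/q-m/q$. In the former case we are done, and in the latter one of the other $q-1$ colours appears on at least $N/q+m/q^2$ edges.
\end{proof}

We have not tried to optimise the constant $8$ in Theorem~\ref{main}.

\begin{question}
Given $r\geq3$ and $\eta>0$, what is the supremum of the values of $\gamma$ for which Theorem~\ref{bcpt} holds?
\end{question}

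Our switchers rely on the symmetry of $K_r$. It would be interesting to know whether a similar cancellation is available for other tiles.

\begin{question}
Can the thresholds of~\cite{BCG} for perfect $H$-tilings be proved with an absolute discrepancy that depends linearly on the excess minimum degree?
\end{question}

\end{document}
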